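\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\brk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
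\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title[The inductive Dade condition in the defining characteristic]
{On the inductive Dade condition for linear and unitary groups in the
defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sp\"ath has reduced Dade's projective conjecture to the Character Triple
Conjecture for quasisimple groups. We prove the Character Triple
Conjecture for $\SL_n(q)$ and $\SU_n(q)$ at the defining prime, for all
$n$ and $q$, together with Uno's congruences for character degrees. Hence
the simple groups $\PSL_n(q)$ and $\PSU_n(q)$ with non-exceptional Schur
multiplier satisfy the inductive condition for Dade's conjecture in their
defining characteristic. The proof carries a fixed point method of Brunat
and Himstedt from characters of $p'$-degree over to characters of
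arbitrary defect.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$ with $O_p(G)=1$. A $p$-chain of
length $l$ is a chain $\sigma\colon 1=U_0<U_1<\dots<U_l$ of $p$-subgroups
of $G$, and $G_\sigma$ denotes its stabilizer. Given a $p$-block $B$ of
positive defect and an integer $d$, consider the pairs $(\sigma,\psi)$ in
which $\psi\in\Irr(G_\sigma)$ has defect $d$ and its block $\bl(\psi)$
induces to $B$. Dade's conjecture \cite{Dade1} predicts that the pairs
with chains of even length and those with chains of odd length form
equally many $G$-orbits. Its projective form \cite{Dade2} implies the
Alperin--McKay conjecture and Alperin's weight conjecture.

In \cite{Sp17}, Sp\"ath showed that the projective conjecture holds for all
finite groups once every non-abelian simple group satisfies an
\emph{inductive condition}. This condition is the Character Triple
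Conjecture \cite[Conjecture 6.3]{Sp17} for the covering groups of the
simple group. It asks for a bijection between the two sets of orbits which
commutes with automorphisms and respects Clifford theory and block
induction in every overgroup.

Sp\"ath verified the condition for $\PSL_2(q)$ and for blocks with cyclic
defect groups. Rossi proved the Character Triple Conjecture for
$p$-solvable groups \cite{Ro1} and developed an approach to groups of Lie
type at non-defining primes \cite{Ro2}. At the defining prime, Dade's
numerical conjecture was treated by Olsson and Uno \cite{OU} for
$\GL_n(q)$, by Sukizaki \cite{Su} for $\SL_n(q)$, by Ku \cite{Ku} for
$\GU_n(q)$ and by Bird \cite{Bird} for $\SU_n(q)$. Versions with
automorphisms have been checked for groups of small rank, using character
tables of parabolic subgroups; see for instance \cite{HH}. As far as we
know, the inductive condition at the defining prime has not been
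established for any family of unbounded rank. We settle it here for the
linear and unitary families.

For an irreducible character $\psi$ of a group $H$ put
$c(\psi)=|H|/\psi(1)$. By \cite[Proposition 6.10]{Sp17} it suffices to
consider radical chains. In a group of Lie type in characteristic $p$,
these are the chains of unipotent radicals of parabolic subgroups.

\begin{theorem}\label{main}
Let $q$ be a power of a prime $p$, let $n\ge2$, and let $G$ be $\SL_n(q)$
or $\SU_n(q)$. Let $\cC_+$ (resp.\ $\cC_-$) be the set of $G$-orbits of
pairs $(\sigma,\psi)$, where $\sigma$ is a radical $p$-chain of even
(resp.\ odd) length and $\psi\in\Irr(G_\sigma)$ has positive defect. There
is an $\Aut(G)$-equivariant bijection $\Omega\colon\cC_+\to\cC_-$ such
that pairs $(\sigma,\psi)$ and $(\rho,\psi')$ in corresponding orbits
satisfy
\begin{itemize}
\item[(a)] $\bl(\psi)^G=\bl(\psi')^G$,
\item[(b)] $c(\psi)_p=c(\psi')_p$ and
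$c(\psi)_{p'}\equiv\pm c(\psi')_{p'}\pmod p$,
\item[(c)] $(A_{\sigma,\psi},G_\sigma,\psi)\sim_G
(A_{\rho,\psi'},G_\rho,\psi')$ for every finite group $A$ with
$G\trianglelefteq A$.
\end{itemize}
In particular, the Character Triple Conjecture holds for $G$ at the prime
$p$.
\end{theorem}

The relation $\sim_G$ is recalled in Subsection~\ref{charnot}. The
congruence in (b) is the refinement of Dade's conjecture proposed by Uno
\cite{Uno}.

Our guiding idea comes from the work of Brunat and Himstedt on the
inductive McKay condition \cite[Sections 5 and 6]{BH}. They obtain an
equivariant bijection without writing one down. In each orbit of the
diagonal automorphisms they single out a character which is fixed by the
field automorphisms that fix the orbit. They then compare the two sets of
orbits by counting fixed points over each central character, and they
settle the cohomological condition by extending characters. Three
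obstacles arise when this plan is applied to Dade's conjecture.

First, no parametrization of the characters of all parabolic subgroups is
available, so the distinguished characters cannot be found orbit by orbit.
We work in a group $R$ whose basis elements record stabilizers, factor
sets and defects. We show that, after cancellation in $R$, only orbits with
a distinguished character remain.

Second, the graph automorphism of $\SL_n(q)$ reverses flags, so a
cancellation which starts at one end of a flag is not equivariant. We view
$\GL_n(q)$ as a unitary group over $\F_q\times\F_q$ and cancel in the
Burnside ring. The same argument then covers $\SU_n(q)$.

Finally, the group acting on the orbits is not cyclic, so fixed points
have to be counted for all of its subgroups. We do this with an identity
between generating functions of partitions.

Theorem~\ref{main} has the following consequence for simple groups.

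\begin{corollary}\label{cormain}
Let $q$ be a power of $p$ and let $S$ be a simple group $\PSL_n(q)$ or
$\PSU_n(q)$ whose Schur multiplier has order prime to $p$. Then $S$
satisfies the inductive condition for Dade's conjecture at $p$.
\end{corollary}

The assumption excludes eight groups, listed in Remark~\ref{last}.

Several other ingredients are borrowed. Proposition~\ref{shadow}(b) is a
form of Sp\"ath's criterion \cite[Theorem 2.12]{Sp12}, with which she
completed the inductive McKay condition in the defining characteristic.
The distinguished characters of $G$ itself are due to Cabanes and Sp\"ath
\cite{CS17}. Labelling semisimple classes equivariantly by coefficients of
characteristic polynomials follows Maslowski \cite{Ma}. Recursive Clifford
theory on unipotent radicals is the method of \cite{OU} and \cite{Ku}, and
M\"obius invariants in Burnside rings go back to Th\'evenaz \cite{Th}.

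Section~\ref{nota} fixes the notation and defines $R$.
Section~\ref{global} explains when fixed point numbers determine an element
of $R$, and computes these numbers for general linear and unitary groups.
Section~\ref{local} deals with parabolic subgroups. The bijection is
obtained in Section~\ref{bij}, and the conditions on blocks are checked in
Section~\ref{ind}.

\section{Notation and Setup}\label{nota}

\subsection{Group theoretical setup}

Let $\varepsilon=\pm1$, and write $\SL^\varepsilon$ and $\GL^\varepsilon$
for the linear groups if $\varepsilon=1$ and for the unitary groups if
$\varepsilon=-1$. Put $K=\F_q\times\F_q$ in the first case and
$K=\F_{q^2}$ in the second. Let $\gamma\colon a\mapsto\bar a$ be the
non-trivial $\F_q$-automorphism of $K$, let $F_0\colon a\mapsto a^p$, and
set
\[
E=\brk{F_0,\gamma},\qquad E_0=\brk{F_0},\qquad
\mu=\{a\in K\mid a\bar a=1\}.
\]
Thus $E=E_0$ if $\varepsilon=-1$, and $E=E_0\times\brk\gamma$ if
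$\varepsilon=1$. The group $\mu$ is cyclic of order $q-\varepsilon$, and
$\delta\colon K^\times\to\mu$, $a\mapsto a/\bar a$, is surjective. For
$\varepsilon=1$ we identify $\mu$ with $\F_q^\times$ by the first
coordinate. In that case a $K$-module $M$ is the sum of two
$\F_q$-vector spaces $M_1,M_2$, its \emph{components}, and $M$ is free if
and only if they have the same dimension. All modules are finite.

For a sign $\eta$, an \emph{$\eta$-space} is a $K$-module with a
non-degenerate sesquilinear form $h$ such that
$h(v',v)=\eta\overline{h(v,v')}$. It is free, it is determined up to
isometry by $\eta$ and its rank, and Witt's extension theorem holds for it.
A \emph{space} is an $\eta$-space for some $\eta$. A module without a form
is called \emph{plain}.

If $M$ is a space or a plain module, let $\A(M)$ be the group of pairs
$(g,e)$, where $e\in E$ and $g$ is an $e$-semilinear bijection of $M$. For
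a space we also require $h(gv,gv')=e(h(v,v'))$. The image of $\A(M)$ in $E$
is $E$ if $M$ is free and $E_0$ otherwise. Let $S(M)$ be the subgroup of
elements with $e=1$ and determinant $1$. It has the form
$\SL_m^\varepsilon(q)$, $\SL_m(q^2)$ or $\SL_m(q)\times\SL_{m'}(q)$.

Fix $n\ge 2$ and put $\kappa=(-1)^{n-1}$. Let $V$ be the $\kappa$-space
$K^n$ with the form $\sum_i(-1)^iv_i\bar v'_{n+1-i}$, and let $E$ act on
coordinates. We set
\[
G=S(V)=\SL_n^\varepsilon(q),\qquad \wt G=\GL_n^\varepsilon(q),\qquad
\A=\A(V)=\wt G\rtimes E.
\]
The group $E$ acts by the standard field and graph automorphisms, and $\A$
induces all automorphisms of $G$; see \cite[Theorem 2.5.1]{GLS}.

\subsection{Character theoretical notation}\label{charnot}

Subscripts denote stabilizers. Let $N\trianglelefteq H$ and let
$\theta\in\Irr(N)$ be $H$-invariant. A projective representation $\cP$ of
$H$ is \emph{associated} with $\theta$ if $\cP|_N$ affords $\theta$ and
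$\cP(xy)=\cP(x)\cP(y)$ whenever $x$ or $y$ lies in $N$. Its factor set is
defined on $H/N$. It is unique up to similarity and multiplication by a
function on $H/N$.

Let $G\trianglelefteq A$ and $H_1,H_2\le A$, and let
$\theta_i\in\Irr(G\cap H_i)$ be $H_i$-invariant. Following
\cite[Definition 3.6]{Sp17}, one writes
$(H_1,G\cap H_1,\theta_1)\sim_G(H_2,G\cap H_2,\theta_2)$ if
\begin{itemize}
\item[(i)] $GH_1=GH_2$;
\item[(ii)] $C_{GH_i}(D_i)\le H_i$ for a defect group $D_i$ of
$\bl(\theta_i)$, for $i=1,2$;
\item[(iii)] there are projective representations $\cP_i$ of $H_i$
associated with $\theta_i$ whose factor sets agree on $GH_1/G$, and which
give the same scalar on each element of $C_{GH_1}(G)$;
\item[(iv)] for $G\le J\le GH_1$ and each irreducible projective
representation $\cQ$ of $J/G$ with the inverse factor set, the blocks of
$J\cap H_i$ containing $\cP_i\otimes\cQ$ induce to the same block of $J$.
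\end{itemize}
This relation passes to direct products and to wreath products. It also
passes from one overgroup of $G$ to any other which induces the same
automorphisms, or some of them; see \cite[Theorems 5.1--5.3]{Sp17}.

\subsection{Frames}

A \emph{frame} is a finite group $H$ with homomorphisms
$\pi\colon H\to\mu\rtimes E$ and $\iota\colon\mu\to H$ such that
$\pi(\iota(z))=z^n$ and $h\iota(z)h^{-1}=\iota(e(z))$ whenever $h\in H$
lies over $e\in E$. We put $H^\circ=\ker\pi$ and $\wt H=\pi^{-1}(\mu)$.
The basic example is $\A$, with $\pi(ge)=\det(g)e$ and $\iota$ the
inclusion of the scalars. Subgroups containing $\iota(\mu)$ are frames, and
so are quotients by normal subgroups contained in $H^\circ$. To
\emph{conjugate} a frame by $a\in\mu\rtimes E$, lying over $e$, means to
replace $\pi$ by $a\pi(\cdot)a^{-1}$ and $\iota$ by $\iota\circ e^{-1}$.
For subgroups of $\A$ this amounts to ordinary conjugation.

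A \emph{pair} $(H,\theta)$ consists of a frame $H$ and
$\theta\in\Irr(H^\circ)$. We write $(H,\theta)\approx(H',\theta')$ if
\begin{itemize}
\item $c(\theta)_p=c(\theta')_p$ and
$c(\theta)_{p'}\equiv\pm c(\theta')_{p'}\pmod p$,
\item $\pi(H_\theta)=\pi(H'_{\theta'})$, and
\item there are projective representations of $H_\theta$ and
$H'_{\theta'}$ associated with $\theta$ and $\theta'$ which have the same
factor set on $\pi(H_\theta)$ and give the same scalar on $\iota(z)$ for
each $z\in\mu$.
\end{itemize}
Let $[H,\theta]$ be the class of a pair under $\approx$ and conjugation,
and let $R$ be the free abelian group on these classes. We make $R$ a
$\Z[t]$-module by $t[H,\theta]=[H\times\F_q,\theta\times1]$.

For a frame $H$ and a finite $H$-set $X$ on which $\iota(\mu)$ acts
trivially, define
\[
\brk H=\sum_{\theta\in\Irr(H^\circ)/H}[H,\theta],\qquad
\brk{H;X}=\sum_{x\in X/H}\brk{H_x}.
\]
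The second definition extends additively to virtual $H$-sets. If
$N\le H^\circ$ is normal in $H$ and $\psi\in\Irr(N)$, then $\brk{H|\psi}$
denotes the part of $\brk H$ coming from characters over $H$-conjugates of
$\psi$.

\begin{lemma}\label{clifford}
In this situation $\brk{H|\psi}=\brk{H_\psi|\psi}$. Suppose moreover that
$\psi$ has an extension to $H$ with $\iota(\mu)$ in its kernel, and that
$c(\psi)=q^kr$ with $r\equiv\pm1\pmod p$. Then $\brk{H|\psi}=t^k\brk{H/N}$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be the Clifford correspondent of $\theta$ over $\psi$. Then
$c(\theta_0)=c(\theta)$ and $H_\theta=H^\circ H_{\psi,\theta_0}$. Inducing
a projective representation associated with $\theta_0$ gives one associated
with $\theta$, with the same factor set; compare
\cite[Theorem 3.14]{NS}. The scalars on $\iota(\mu)$ do not change, since
$\iota(\mu)$ centralizes $H^\circ$. The second assertion follows from
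Gallagher's theorem, by tensoring projective representations with the given
extension.
\end{proof}

\subsection{Virtual sets}

A virtual set is determined by its \emph{marks}, the signed numbers of
fixed points of all subgroups. A sum over a family which is permuted by the
group stands for the disjoint union with the natural action.

For a space or plain module $M$ we use two virtual $\A(M)$-sets. The first,
$\st(M)$, consists of the chains of submodules $0=M^0<\dots<M^l=M$, counted
with sign $(-1)^l$. Its mark at a subgroup $I$ is the M\"obius number
$m_I(M)$ of the lattice of $I$-stable submodules. In particular $\st(0)=1$,
and
\begin{equation}\label{cone}
\sum_{M'\le M}\st(M')=0\qquad\text{if }M\ne0.
\end{equation}
The second, $\St_M$, consists of the radical $p$-chains of $S(M)$, a chain
of length $l$ having sign $(-1)^l$. Its mark at $I$ is minus the reduced
Euler characteristic of the fixed space of $I$ in the building of $S(M)$.

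Finally let $\omega=1$ if $\varepsilon=-1$, and let $\omega$ be the virtual
$E$-set $1-[E/E_0]$ if $\varepsilon=1$. In the latter case $\omega$ has
mark $-1$ at the subgroups of $E_0$ and mark $1$ at all others, so
$\omega^2=1$.

\begin{lemma}\label{burnside}
Let $M\neq0$ be a plain module and $W\ne0$ a space.
\begin{itemize}
\item[(a)] For the stabilizer of a submodule $M'$ we have
$\st(M)=\sum\st(M')\st(M'')$, where $M''$ runs over the complements of $M'$.
\item[(b)] We have $\st(M)=-\omega\St_M$ if $\varepsilon=1$ and both
components of $M$ are non-zero, and $\st(M)=-\St_M$ otherwise.
\item[(c)] We have $\St_W=\sum\st(L)$, where $L$ runs over the totally
isotropic submodules of $W$, with $W_1$ and $W_2$ omitted if
$\varepsilon=1$.
\item[(d)] We have $\st(W)=\sum(-\omega)^l\St_{W^1}\cdots\St_{W^l}$, summed
over the ordered decompositions $W=W^1\perp\dots\perp W^l$ into non-zero
spaces.
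\end{itemize}
\end{lemma}

\begin{proof}
We compare marks at a subgroup $I$.

(a) The lattice of $I$-stable submodules is modular. So the complements of
$M'$ form an antichain, and the interval $[M'',M]$ is isomorphic to
$[0,M']$. The assertion is now Crapo's complementation formula \cite{Cr}.

(b) For a vector space, $m_I(M)$ is the reduced Euler characteristic of the
fixed space in the building. Suppose that there are two non-zero
components. If $I$ preserves them, the marks of $\st(M)$ and of $\St_M$ are
both products over the components. If $I$ interchanges them, both marks are
those of $I_{M_1}$ acting on $M_1$.

(c) Let $\Sigma(W)$ be the sum over all totally isotropic $L$. It is the
signed set of flags of non-zero totally isotropic submodules. If
$\varepsilon=-1$, or if $I$ interchanges the components, the $I$-stable
flags are the simplices of a triangulation of the fixed space in the
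building. Then $\Sigma(W)$ and $\St_W$ have the same mark. Otherwise the
$I$-stable $L$ correspond to pairs $L'\le L''$ of $I$-stable subspaces of
$W_1$, and the mark of $\Sigma(W)$ is
$\sum m_I(L')m_I(W_1/L'')=m_I(W_1)$. Hence $\Sigma(W)=\omega\St_W$. For
$\varepsilon=1$ the two omitted terms add up to $(\omega-1)\St_W$.

(d) In \eqref{cone} for $W$, apply (a) to the radical of each submodule. A
complement $D$ of the radical is non-degenerate, and the radical can be any
totally isotropic submodule of $D^\perp$. So
$\sum_D\st(D)\Sigma(D^\perp)=0$, where $D$ runs over the non-degenerate
submodules. Now use induction on the rank.
\end{proof}

\section{Action of automorphisms on characters}\label{global}

\subsection{Good pairs and fixed points}

Let $\Gamma=\Irr(\mu)\rtimes E$, where $e$ acts by $\chi\mapsto\chi\circ e$.
We consider finite $\Gamma$-sets whose points carry labels
$(\nu,k)\in\Irr(\mu)\times\mathbb Q$, in such a way that $\chi e$ changes
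the label $(\nu,k)$ into $(\chi^n\cdot(\nu\circ e),k)$. For $Y\le\Gamma$,
let $\Phi_Y$ of such a set be the sum of the monomials $[\nu]t^k$ over its
$Y$-fixed points. This sum lies in the group ring of
$\Irr(\mu)\times\mathbb Q$. A virtual labelled set is zero if all $\Phi_Y$
vanish on it, as one sees by taking marks for the stabilizer of each label.

Let $H$ be a frame with image $E'$ in $E$. The group $\Irr(\mu)\rtimes E'$
acts on $\Irr(\wt H)$ by
\[
(\chi e\cdot\wt\theta)(x)=\chi(\pi(x))\,\wt\theta(hxh^{-1}),
\qquad h\in H\text{ lying over }e.
\]
We give $\wt\theta$ the label $(\nu,k)$, where $\wt\theta\circ\iota$ is a
multiple of $\nu$ and $c(\wt\theta)_p=q^k$. For $\theta\in\Irr(H^\circ)$,
the characters over the $H$-conjugates of $\theta$ form one orbit. Inducing
this orbit to $\Gamma$ gives a transitive labelled $\Gamma$-set
$\sh(H,\theta)$, the \emph{shadow} of the pair.

We call the pair $(H,\theta)$, and also its class, \emph{good} if
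\begin{itemize}
\item[(G1)] $\pi(H_\theta)=\mu_\theta\rtimes E_\theta$ for subgroups
$\mu_\theta\le\mu$ and $E_\theta\le E$,
\item[(G2)] $\theta$ extends to $\pi^{-1}(E_\theta)$, and
\item[(G3)] $c(\wt\theta)_{p'}\equiv\pm1\pmod p$ for
$\wt\theta\in\Irr(\wt H)$ over $\theta$.
\end{itemize}
The good classes span a $\Z[t]$-submodule $R^{\rm good}$ of $R$. Cabanes and
Sp\"ath \cite[Theorem 4.1]{CS17} proved that every $\wt G$-orbit on
$\Irr(G)$ contains a character $\theta$ with
$\A_\theta=\wt G_\theta\rtimes E_\theta$ which extends to
$G\rtimes E_\theta$. Also $c(\wt\theta)_{p'}$ is a product of numbers
$q^i\pm1$ for all $\wt\theta\in\Irr(\wt G)$. Therefore
\begin{equation}\label{Ainf}
\brk\A\in R^{\rm good}.
\end{equation}

\begin{proposition}\label{shadow}
{\rm(a)} The shadow of a pair depends only on its class.

{\rm(b)} Two good classes with the same shadow are equal.
\end{proposition}

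\begin{proof}
Since $\mu$ is cyclic, each $\wt\theta$ over $\theta$ is induced from a
unique extension $\hat\theta$ of $\theta$ to $\wt H_\theta$. An element
$\chi e$ fixes $\wt\theta$ if and only if some $h\in H_\theta$ over $e$
satisfies
\begin{equation}\label{fix}
\chi(\pi(x))\,\hat\theta(hxh^{-1})=\hat\theta(x)
\qquad\text{for all }x\in\wt H_\theta.
\end{equation}

(a) Conjugate pairs have isomorphic shadows. Suppose that $\cP$ and $\cP'$
exhibit $(H,\theta)\approx(H',\theta')$. Then $\hat\theta$ is afforded by
$\beta\cP$ for a function $\beta$ on $\pi(\wt H_\theta)$, and $\beta\cP'$
affords an extension $\hat\theta'$ of $\theta'$. Condition \eqref{fix}
involves only $\chi$, $\pi(h)$, $\beta$ and the factor set. So the
characters induced from $\hat\theta$ and $\hat\theta'$ have the same
stabilizer in $\Gamma$. They also have the same label.

(b) Let $(H,\theta)$ be good. It suffices to show that $\Gamma_{\wt\theta}$
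and the label $(\nu,k)$ of $\wt\theta$ determine the pair up to $\approx$.
Indeed, moving these data by $\Irr(\mu)$ only changes the choice of
$\wt\theta$, and moving them by $E$ replaces the pair by a conjugate which
is again good.

By \eqref{fix}, $E_\theta$ is the image of $\Gamma_{\wt\theta}$ in $E$, and
$\mu_\theta$ is the annihilator of $\Gamma_{\wt\theta}\cap\Irr(\mu)$. Choose
a representation $\cP_1$ affording $\hat\theta$ and a representation $\cP_2$
of $\pi^{-1}(E_\theta)$ which agree on $H^\circ$. Then
$\cP(xh)=\cP_1(x)\cP_2(h)$ defines a projective representation associated
with $\theta$. If $\pi(h)=e$ and $\chi e\in\Gamma_{\wt\theta}$, then
\eqref{fix} and Schur's lemma give
\[
\cP_2(h)\cP_1(x)\cP_2(h)^{-1}=\chi(\pi(x))\,\cP_1(hxh^{-1}).
\]
So $\Gamma_{\wt\theta}$ determines the factor set of $\cP$. The scalars on
$\iota(\mu)$ are given by $\nu$. Finally
$c(\theta)=c(\wt\theta)/|\mu_\theta|$, so $k$ and (G3) determine the
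required information on $c(\theta)$.
\end{proof}

By (a) we may regard $\Phi_Y$ as a $\Z[t]$-linear map on $R$. By (b), an
element of $R^{\rm good}$ on which all $\Phi_Y$ vanish is zero.

\subsection{Fixed characters of general linear and unitary groups}

Fix $Y\le\Gamma$. We call $Y$ \emph{split} if $\varepsilon=1$ and
$Y\le\Irr(\mu)\rtimes E_0$, and \emph{twisted} otherwise. For $j\ge1$, the
action of \emph{weight $j$} of $\Gamma$ on $\Irr(\mu)$ is
$\chi e\cdot\alpha=\chi^j\cdot(\alpha\circ e)$. On $\Irr(K^\times)$ it is
$\chi e\cdot\alpha=(\chi\circ\delta)^j\cdot(\alpha\circ e)$. Using these
actions we put, for $s\ge1$,
\[
y_{j,s}=\sum_{\alpha\in\Irr(\mu)^Y}[\alpha^s],\qquad
x_{j,s}=\sum_{\alpha\in\Irr(K^\times)^Y}[\alpha^s|_\mu].
\]
Let $\lambda$ be a partition with $s_j$ rows of length $j$. Write
$l(\lambda)$ for the number of distinct row lengths and
\[
\|\lambda\|=\sum_{j,j'}\min(j,j')\,s_js_{j'}
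\]
for the sum of the squares of the column heights. Put
$y_\lambda=\prod_{s_j>0}y_{j,s_j}$, define $x_\lambda$ in the same way, and
set
\[
P_\pm(u)=\sum_\lambda(\pm1)^{l(\lambda)}y_\lambda\,
t^{-\|\lambda\|/2}u^{|\lambda|},\qquad
Q(u)=\sum_\lambda(-1)^{l(\lambda)}x_\lambda\,
t^{-\|\lambda\|}u^{2|\lambda|}.
\]

\begin{lemma}\label{product}
With $\hat y_{j,s}=y_{j,s}t^{-js^2/2}u^{js}$ and
$\hat x_{j,s}=x_{j,s}t^{-js^2}u^{2js}$ we have
\[
P_\pm=\prod_{s\ge1}\Bigl(1\pm\sum_{j\ge1}\hat y_{j,s}\Bigr),\qquad
Q=\prod_{s\ge1}\Bigl(1-\sum_{j\ge1}\hat x_{j,s}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ have row lengths $j_1>\dots>j_l$ with multiplicities
$r_1,\dots,r_l$, and put $j_{l+1}=0$. Then $\lambda$ has $j_i-j_{i+1}$
columns of height $h_i=r_1+\dots+r_i$. The substitution
$\alpha_i=\alpha'_i\alpha'_{i+1}\cdots\alpha'_l$ is a $\Gamma$-equivariant
bijection from tuples of characters of weights $j_i-j_{i+1}$ to tuples of
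weights $j_i$. It satisfies $\prod\alpha_i^{r_i}=\prod(\alpha'_i)^{h_i}$.
Hence $y_\lambda=\prod_iy_{j_i-j_{i+1},h_i}$, and likewise for $x_\lambda$.
Now enumerate the partitions by their columns.
\end{proof}

The group $\Gamma$ acts on $\Irr(\GL^\varepsilon_w(q))$ by
$\chi e\cdot\tau=(\chi\circ\det)\cdot(\tau\circ e)$. One may realize
$\GL^\varepsilon_w(q)$ on any space of rank $w$ here, because rescaling the
form changes semilinear isometries only by scalars. Let $F_w$ be the sum of
$[\nu]t^k$ over the $Y$-fixed characters $\tau$, where $\nu$ is the
character by which the scalars act and $c(\tau)_p=q^k$. Put $F_0(\cdot)$
aside as the field automorphism and, in this sum, read the term for $w=0$
as $1$. Set
\[
F(u)=\sum_{w\ge0}t^{-w^2/2}F_w\,u^w .
\]

\begin{proposition}\label{globalcount}
If $Y$ is twisted, then $QF=P_+$. If $Y$ is split, then $P_-F=1$.
\end{proposition}

\begin{proof}
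We use the parametrization of Green \cite{Gr} and Lusztig--Srinivasan
\cite{LS}; for its equivariance see \cite[Theorem 3.1]{CS13}. The
characters of $\GL_w^\varepsilon(q)$ correspond to the families of
partitions $(\lambda_\xi)$, indexed by $\xi\in\overline\F_p^\times$, with
$\lambda_\xi=\lambda_{\xi^{\varepsilon q}}$ and $\sum|\lambda_\xi|=w$. For
a suitable identification of $\Irr(\mu)$ with $\mu$, the elements
$\zeta\in\mu$, $F_0$ and $\gamma$ of $\Gamma$ move the indices by
$\xi\mapsto\zeta\xi$, $\xi^p$ and $\xi^{-1}$. The central character is
$\prod\xi^{|\lambda_\xi|}$. Each column of height $s$ of each $\lambda_\xi$
contributes $q^{s(s-1)/2}$ to the $p$-part of the degree.

Let $\Xi_s$ be the multiset which contains $\xi$ once for every column of
height $s$ of $\lambda_\xi$. A character is thus a sequence of multisets
$\Xi_s$, each stable under $\xi\mapsto\xi^{\varepsilon q}$. Its label is
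given by
\[
\nu=\prod_s\Bigl(\prod_{\xi\in\Xi_s}\xi\Bigr)^s,\qquad
k=\tfrac12\Bigl(w^2-\sum_ss^2|\Xi_s|\Bigr).
\]
So $F$ is a product over $s$, and we compute the factor for one $s$.

Let $\Xi$ have size $m$ and elementary symmetric functions
$1=d_0,d_1,\dots,d_m$. Let $0=i_0<\dots<i_l=m$ be the indices of the
non-zero $d_i$, and put
\[
j_a=i_a-i_{a-1},\qquad r_a=d_{i_a}/d_{i_{a-1}}\qquad(1\le a\le l).
\]
This identifies multisets with finite sequences of pairs $(j_a,r_a)$, and
the product of the elements of $\Xi$ is $\prod r_a$. The element $\zeta$
multiplies $r_a$ by $\zeta^{j_a}$, and $F_0$ raises $r_a$ to the $p$th
power. Inversion reverses the sequence and inverts each $r_a$.

If $\varepsilon=1$, stability means that all $r_a$ lie in $\F_q^\times$. So
for split $Y$ the factor is $(1-\sum_j\hat y_{j,s})^{-1}$.

Let $Y$ be twisted. Then a stable $Y$-fixed multiset has $j_a=j_{l+1-a}$
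for all $a$. If $\varepsilon=-1$, stability means in addition that
$r_{l+1-a}=r_a^{-q}$. For $a\le l/2$ we encode $r_a$ and $r_{l+1-a}$ by one
element $v\in K^\times$, namely $(r_a,r_{l+1-a}^{-1})$ if $\varepsilon=1$
and $r_a$ if $\varepsilon=-1$. Then $\zeta$ multiplies $v$ by
$\zeta^{j_a}$, the group $E$ acts naturally on $v$, and
$r_ar_{l+1-a}=\delta(v)$. If $l$ is odd, there remains a middle term in
$\mu$.

Choose a perfect bimultiplicative pairing on $K^\times$, which for
$\varepsilon=1$ is the product of two equal pairings on $\F_q^\times$. It
is symmetric, the elements of $E$ are self-adjoint, and the annihilator of
$\mu$ is $\ker\delta$. So it induces an identification
$\mu\cong\Irr(\mu)$, and we can choose it so that this is the one used
above. Under $K^\times\cong\Irr(K^\times)$, the inclusion of $\mu$ becomes
$\chi\mapsto\chi\circ\delta$, and $\delta$ becomes restriction to $\mu$.
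The factor is therefore
$(1+\sum_j\hat y_{j,s})(1-\sum_j\hat x_{j,s})^{-1}$.
Lemma~\ref{product} completes the proof.
\end{proof}

\section{Characters of parabolic subgroups}\label{local}

\subsection{Configurations}

For a plain module $M$, let $M^*$ be its conjugate dual. Then $M\oplus M^*$
is a $\kappa$-space in which both summands are totally isotropic, and
$\A(M)$ acts on it. For $j\ge1$ let $\Pi_j$ be the following bilinear space
of dimension $j$ over $\F_p$. If $j$ is even, it is symplectic. If $j$ is
odd, it is the orthogonal sum of symmetric hyperbolic planes and a line
with Gram matrix $(1)$.

A \emph{configuration} $\cc$ is a finite family of modules $M$, called its
members, each with a \emph{weight} $j\ge1$. A member is a plain module, a
$\kappa$-space of odd weight, or a $(-\kappa)$-space of even weight. It
gives rise to a $\kappa$-space, namely $(M\oplus M^*)^j$ if $M$ is plain
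and $M\otimes_{\F_p}\Pi_j$ otherwise. We require the orthogonal sum of these
spaces to have rank $n$.

Let $H(\cc)$ be the fibre product over $E$ of the groups $\A(M)$. An
isometry of the orthogonal sum with $V$ embeds $H(\cc)$ in $\A$, uniquely
up to conjugacy, and so makes it a frame. On the linear elements of the
factor belonging to $M$, the map $\pi$ is $\det^j$ if $M$ is a space and
$(\delta\circ\det)^j$ if $M$ is plain. Put $T(\cc)=H(\cc)/\prod_MS(M)$.

\begin{lemma}\label{torus}
The elements $\brk{T(\cc)}$ and $\brk{T(\cc);\omega}$ lie in
$R^{\rm good}$.
\end{lemma}

\begin{proof}
Let $H$ be $H(\cc)$ or its subgroup over $E_0$, and let $E'$ be the image of
$H$ in $E$. We discard the zero members. We claim that, after conjugation,
$E'\le\pi(H)$. If $\varepsilon=1$ and $E'=E$, we claim further that $F_0$
and $\gamma$ have commuting preimages under $\pi$ in $H$.

Suppose first that $E'=E$ and all weights are even. Then $n$ is even and
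$\kappa=-1$. The members which are spaces have orthonormal bases, and the
plain members are free. Letting $E$ act on coordinates, we get a copy of
$E$ in $H$. Its fixed vectors form a symplectic $\F_p$-space which gives $V$
by extension of scalars. The same holds for the standard copy of $E$ in
$\A$. So the two copies are conjugate under $\wt G$.

Suppose that $\varepsilon=-1$ and some weight is odd. Then $\mu/\pi(\wt H)$
has odd order and is inverted by $\gamma$. Hence
$H^1(E,\mu/\pi(\wt H))=0$, and the claim follows.

In the remaining cases $\varepsilon=1$. All members, and the isometry with
$V$, can be defined over $\F_p\times\F_p$, so we may assume $F_0\in H$. This
is enough if $E'=E_0$. Otherwise some weight $j$ is odd, and $H$ contains an
element $g\gamma$ with $g\in\GL_n(p)$. Multiplication by an $F_0$-fixed
element of $\wt H$ changes $\det g$ by an arbitrary $j$th power in
$\F_p^\times$. Conjugation of $H$ by $\GL_n(p)$ changes it by an arbitrary
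square. So we can arrange $\det g=1$, which proves the claim.

Let $T$ be the image of $H$ in $T(\cc)$ and let $\theta\in\Irr(T^\circ)$.
The group $\wt T$ is abelian, and its order is a product of numbers
$q\pm1$. This gives (G3), and together with the claim it gives (G1).
Condition (G2) is automatic if $E'$ is cyclic. Otherwise
$\pi^{-1}(E_\theta)$ is the product of $T^\circ$ and an abelian group which
fixes the linear character $\theta$. Its derived subgroup then lies in
$\ker\theta$, so $\theta$ extends.
\end{proof}

\subsection{Clifford theory on unipotent radicals}

Fix the character $\psi_0$ of $(\F_q,+)$ obtained by composing the trace to
$\F_p$ with a non-trivial character of $\F_p$. It is $E$-invariant. For a
$(-1)$-space $N$ with form $b$, consider the Heisenberg group
\begin{gather*}
\mathcal H(N)=\{(v,a)\in N\times K\mid a-\bar a=b(v,v)\},\\
(v,a)(v',a')=(v+v',\,a+a'+b(v,v')).
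\end{gather*}
Its centre is $\F_q$. It has a unique irreducible character $\eta_N$ over
$\psi_0$, and this has degree $q^{\rk N}$.

\begin{lemma}\label{weil}
The character $\eta_N$ extends to $\mathcal H(N)\rtimes\A(N)$.
\end{lemma}

\begin{proof}
If $\varepsilon=-1$, let $I$ be the isometry group of $N$. By
\cite[Theorem 3.3 and Corollary 4.9.2]{Ge}, which include characteristic
$2$, there is an extension to $\mathcal H(N)\rtimes I$ with value
$(-1)^{\rk N}(-q)^{\dim\ker(g-1)}$ at $g\in I$.

If $\varepsilon=1$, let $I$ be the subgroup of $\A(N)$ over $E_0$. Induce
the linear character $(v,a)g\mapsto\psi_0(a)$ from
$(N_2\times\F_q)\rtimes I$. This gives an extension to
$\mathcal H(N)\rtimes I$ whose restriction to $I$ is the permutation
character on $N_1$, and so has positive values.

In both cases an $\A(N)$-conjugate of the extension differs from it by a
linear character of $I$. The values just described force this character to
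be trivial. As $\A(N)/I$ is cyclic, the lemma follows.
\end{proof}

For a plain module $L$ and a $\kappa$-space $W$, let $U(L,W)$ be the
unipotent radical of the stabilizer of $L$ in the isometry group of
$(L\oplus L^*)\perp W$. Write $\dagger$ for the adjoint. Then $U(L,W)$
consists of the maps $1+v-v^\dagger+z$ with
\[
v\in\Hom(W,L),\qquad z\in\Hom(L^*,L),\qquad z+z^\dagger+vv^\dagger=0,
\]
and the product is $(v,z)(v',z')=(v+v',\,z+z'-vv'^\dagger)$. If $L$ and $W$
are members of $\cc$, then $U(L,W)\rtimes H(\cc)$ is a frame, with $\pi$
trivial on $U(L,W)$.

\begin{proposition}\label{reduce}
Let $\cc$ have a plain member $L$ of weight $i$ and a member $W$ which is a
$\kappa$-space of weight $1$. Let $X$ be a virtual set for the fibre product
of the groups $\A(M)$ of the other members. Then
\begin{multline*}
\brk{U(L,W)\rtimes H(\cc);\ \st(L)X}\\
=\sum t^{k}\,\brk{U(L',W')\rtimes H(\cc');\ \st(L')\st(B)\st(C)\st(D)X}.
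\end{multline*}
The sum runs over the isomorphism types, up to the action of $H(\cc)$, of a
$(-\kappa)$-space $B$, plain modules $C,L'$ and $\kappa$-spaces $D,W'$ with
\[
L\cong B\oplus C\oplus D\oplus L',\qquad
W\cong D\perp(L'\oplus L'^*)\perp W'.
\]
The configuration $\cc'$ arises by replacing $L,W$ with $B,C,D,L',W'$, of
weights $2i$, $i$, $2i+1$, $i+1$, $1$. The exponent is given by
$q^k=|U(L,W)|\,q^{-\rk B\cdot\rk W}$.
\end{proposition}

\begin{proof}
Put $U=U(L,W)$ and $H=H(\cc)$. Let $U_0$ be the central subgroup of $U$
defined by $v=0$. Its characters are
$\psi_f\colon z\mapsto\psi_0(\tr(fz))$, where $f\in\Hom(L,L^*)$ and
$f^\dagger=-f$. Such an $f$ is a form of sign $-\kappa$ on $L$, possibly
degenerate. Let $L^0$ be its radical. By Lemma~\ref{clifford} we may sum
over the $H$-orbits of forms $f$, replace $H$ by $H_f$, and keep only the
characters over $\psi_f$. By Lemma~\ref{burnside}(a) we may then replace
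$\st(L)$ by $\st(L^0)\st(B)$ and $H_f$ by $H_{f,B}$, where $B$ is a
complement of $L^0$.

The commutator form defined by $\psi_f$ on $U/U_0=\Hom(W,L)$ has radical
$\Hom(W,L^0)$, whose preimage is $U_1=U(L^0,W)U_0$. The character $\psi_f$
is trivial on $U(L^0,W)\cap U_0$. So its extensions to $U_1$ correspond
canonically to the characters of $\Hom(W,L^0)$, and by the trace pairing to
the maps $\varphi\in\Hom(L^0,W)$. Over each extension there is exactly one
irreducible character $\psi_{f,\varphi}$ of $U$.

We have $U=U_1U(B,W)$, and $\psi_{f,\varphi}$ is afforded by a
representation which is scalar on $U_1$. Give $N=\Hom(W,B)$ the form
$b(v,v')=-\tr(fvv'^\dagger)$. On $U(B,W)$, the character $\psi_{f,\varphi}$
is the pull-back of $\eta_N$ along
\[
U(B,W)\to\mathcal H(N),\qquad (v,z)\mapsto(v,\tr(fz)).
\]
This map is compatible with the natural homomorphism $H_{f,B}\to\A(N)$,
which is trivial on $\iota(\mu)$. By Lemma~\ref{weil}, $\psi_{f,\varphi}$
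extends to $U\rtimes H_{f,B,\varphi}$ with $\iota(\mu)$ in the kernel. Also
$c(\psi_{f,\varphi})=q^k$. So by Lemma~\ref{clifford} the left hand side
equals
\[
\sum t^k\,\brk{H_{f,B,\varphi};\ \st(L^0)\st(B)X},
\]
summed over the orbits of triples $(f,B,\varphi)$.

Put $C=\ker\varphi$ and apply Lemma~\ref{burnside}(a) to $C\le L^0$. A
complement of $C$ is identified by $\varphi$ with $\varphi(L^0)\le W$. Apply
the same lemma to the radical $L'$ of $\varphi(L^0)$, and let $D$ be a
complement of $L'$. This replaces $\st(L^0)$ by $\st(C)\st(D)\st(L')$. By
Witt's theorem, the orbits of the resulting data correspond to the
isomorphism types in the statement.

An element of the stabilizer of such a datum is given by its actions on
$B$, $C$, $D$, on $D^\perp\le W$ and on the other members. These actions
must lie over one element of $E$, and the one on $D^\perp$ must preserve
$L'$. There is no other constraint. So the stabilizer is
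$U(L',W')\rtimes H(\cc')$. The weights are as stated, because
$B\oplus B^*\cong B\otimes\Pi_2$ and
$(D\oplus D^*)^i\perp D\cong D\otimes\Pi_{2i+1}$ equivariantly.
\end{proof}

Put $w=\rk W$. If $L$ is free of rank $a$, then
\begin{equation}\label{kfree}
k=a^2+2aw-w\rk B.
\end{equation}
If $\varepsilon=1$ and $L=L_1$ has dimension $a$, then $B=D=0$ and $k=aw$.

\section{Equivariant bijections}\label{bij}

We argue by induction on $n$, and work in this section under the following
assumption, which is empty for $n=2$.

\begin{hypothesis}\label{hyp}
Theorem~\ref{main} holds for $\SL_m(q')$ and $\SU_m(q')$ whenever $2\le m<n$
and $q'$ is a power of $p$.
\end{hypothesis}

Call a module \emph{small} if its dimension over $K$ (for $\varepsilon=-1$),
or the dimension of each component (for $\varepsilon=1$), is less than $n$.

\subsection{Cancellation in smaller groups}

\begin{lemma}\label{insert}
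Let $M$ be small. Let $H$ be a frame with $S=S(M)\le H^\circ$ as a normal
subgroup, and suppose that $H$ acts on $S$ through $\A(M)$. Then
$\brk{H;\St_MX}=\brk{H/S;X}$ for every virtual $H/S$-set $X$.
\end{lemma}

\begin{proof}
Passing to point stabilizers, we may assume $X=1$. By Lemma~\ref{clifford},
$\brk{H;\St_M}$ is the signed sum of the elements
$\brk{H_{\sigma,\psi}|\psi}$, taken over the $H$-orbits of radical chains
$\sigma$ of $S$ with $\psi\in\Irr(S_\sigma)$. The only such pair of defect
zero consists of the trivial chain and the Steinberg character. This
character extends to $H$ through the action on the top reduced homology of
the building, where $\iota(\mu)$ acts trivially. So it contributes
$\brk{H/S}$, and we must show that the other terms cancel.

Suppose that $(\sigma,\psi)$ and $(\rho,\psi')$ satisfy (b) and (c) of
Theorem~\ref{main} for $S\trianglelefteq H$, with projective
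representations $\cP$ and $\cP'$. The characters $\theta$ of
$H^\circ_{\sigma,\psi}$ over $\psi$ are afforded by the products
$\cP\otimes\cQ$. Sending $\cP\otimes\cQ$ to $\cP'\otimes\cQ$ gives a
bijection $\theta\mapsto\theta'$ which commutes with conjugation and
satisfies $c(\theta)/c(\psi)=c(\theta')/c(\psi')$. By Schur's lemma, a
projective representation associated with $\theta$ has the form
$\cP\otimes\hat\cQ$. Then $\cP'\otimes\hat\cQ$ is associated with $\theta'$
and has the same factor set. It gives the same scalars on $\iota(\mu)$,
since $\iota(\mu)\le C_H(S)$. Hence
\begin{equation}\label{up}
\brk{H_{\sigma,\psi}|\psi}=\brk{H_{\rho,\psi'}|\psi'}.
\end{equation}
By Hypothesis~\ref{hyp}, this proves the lemma if $S$ has one factor. If
$S$ has two factors which are normal in $H$, we apply that case twice.

Let $S=S'\times S'$, where $H$ interchanges the factors, and let $H_0$ be
the normalizer of a factor. Write $X_\pm$ for the sets of even and odd
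radical chains of $S'$. A comparison of marks, as in
Lemma~\ref{burnside}(b), gives
\[
\St_M=X_+^2-(X_+\times X_-\sqcup X_-\times X_+)+([H/H_0]-1)X_-^2.
\]
Hypothesis~\ref{hyp} identifies the set of $S'$-orbits of pairs over $X_+$
with $\cC_-\sqcup\{*\}$, where $\cC_-$ refers to $S'$ and $*$ is the
Steinberg pair. The relation $\sim$ passes to direct and wreath products,
so \eqref{up} allows us to make this identification in each coordinate. Put
$\cC'=\cC_-\times\{*\}\sqcup\{*\}\times\cC_-$. The three terms above then
yield
\[
\bigl(\cC_-^2+\cC'+\{(*,*)\}\bigr)-\bigl([H/H_0]\,\cC_-^2+\cC'\bigr)
+([H/H_0]-1)\,\cC_-^2=\{(*,*)\}.\qedhere
\]
\end{proof}

\subsection{Only good classes survive}

Let $\cc$ be a configuration with a distinguished $\kappa$-space $W$ of
weight $1$, and suppose that its other members are small. Let $X$ be
$\prod_{M\ne W}\St_M$ or $\omega\prod_{M\neq W}\St_M$. We call
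$\brk{H(\cc);X}$ a \emph{reduced term} of rank $\rk W$.

If $W\ne0$, we can expand $\brk{H(\cc);\St_WX}$ into reduced terms as
follows. First apply Lemma~\ref{burnside}(c). The summand $L=0$ gives
$\brk{H(\cc);X}$. For $L\ne0$ write $W=(L\oplus L^*)\perp W'$. The
stabilizer of $L$ is $U(L,W')\rtimes H(\cc')$, where $\cc'$ has $L$ and
$W'$, both of weight $1$, in place of $W$. Next apply
Proposition~\ref{reduce} repeatedly until $L'=0$. This process stops,
because the rank of the distinguished space drops whenever $L'\ne0$. Finally
rewrite the factors $\st(B)$, $\st(C)$, $\st(D)$ by
Lemma~\ref{burnside}(b) and (d). All new members are small, since $W_1$ and
$W_2$ were omitted in the first step. We conclude that
\begin{equation}\label{expand}
\brk{H(\cc);\St_WX}-\brk{H(\cc);X}
\end{equation}
is a $\Z[t]$-linear combination of reduced terms of rank less than $\rk W$.

\begin{proposition}\label{good}
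We have $\brk{\A;\St_V}\in R^{\rm good}$.
\end{proposition}

\begin{proof}
Consider a reduced term of rank less than $n$. All its members are small.
By Lemma~\ref{insert}, $\brk{H(\cc);\St_WX}$ equals $\brk{T(\cc)}$ or
$\brk{T(\cc);\omega}$, and so lies in $R^{\rm good}$ by Lemma~\ref{torus}.
Note that $\St_W=1$ if $W=0$. By \eqref{expand} and induction on the rank,
all reduced terms of rank less than $n$ lie in $R^{\rm good}$. Now apply
\eqref{expand} to the configuration whose only member is $V$, and use
\eqref{Ainf}.
\end{proof}

\subsection{Counting fixed points}

\begin{proposition}\label{count}
For every $Y\le\Gamma$ we have $\Phi_Y\brk{\A;\St_V}=y_{1,n}$.
\end{proposition}

\begin{proof}
\emph{Suppose that $Y$ is twisted.} Expand $\brk{\A;\St_V}$ into reduced
terms as above. If $\varepsilon=1$, a frame lying over $E_0$ has shadows
without $Y$-fixed points. So only configurations with free members
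contribute, and $\omega$ may be replaced by $1$.

By Lemma~\ref{insert}, a reduced term of rank $w$ equals $\brk H$ with
$H=H(\cc)/\prod_{M\ne W}S(M)$. Here $\wt H$ is the direct product of
$\GL_w^\varepsilon(q)$ with one group $\mu$ or $K^\times$ for each further
non-zero member. The group $\Gamma$ acts on $\Irr(\wt H)$ factor by factor,
with the weights of the members. So $\Phi_Y\brk H$ is the product of $F_w$,
of $y_{j,s}$ for each further space of weight $j$ and rank $s>0$, and of
$x_{j,s}$ for each plain member of weight $j$ and rank $s>0$.

In the $i$th application of Proposition~\ref{reduce}, let $a_i$ and $w_i$
be the ranks of $L$ and $W$, and let $b_{2i}$, $c_i$, $b_{2i+1}$ be those of
$B$, $C$, $D$. Let $w$ be the rank of the last distinguished space, and let
$\lambda$ be the partition with $c_j$ rows of length $j$. Then
\[
a_i=\sum_{j\ge2i}b_j+\sum_{j\ge i}c_j,\qquad
w_i=w+\sum_{j\ge2i}(j-2i)b_j+2\sum_{j\ge i}(j-i)c_j.
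\]
Every choice of $(b_j)_{j\ge2}$, $\lambda$ and $w$ with
$n=\sum jb_j+2|\lambda|+w$ occurs exactly once. By
Lemma~\ref{burnside}(b) and (d), its contribution is
\begin{equation}\label{term}
t^k\,(-1)^{l(\lambda)}x_\lambda\,F_w\prod_{j\ge2}\;
\sum_{s_1+\dots+s_l=b_j}(-1)^l\,y_{j,s_1}\cdots y_{j,s_l},
\end{equation}
where the inner sum runs over the compositions of $b_j$. By \eqref{kfree},
\[
k=\sum_i\bigl(a_i^2+2a_iw_i-b_{2i}w_i\bigr).
\]
Put $n_i=2a_i+w_i$, so that $n_1=n$ and $n_{i+1}=w_i-b_{2i+1}$. The $i$th
summand equals
\[
\tfrac12(n_i^2-n_{i+1}^2)-a_i^2-(b_{2i}+b_{2i+1})w_i+\tfrac12b_{2i+1}^2.
\]
We sum over $i$ and substitute the formulas for $a_i$ and $w_i$ in the last
three terms. The coefficient of $b_j^2$ is $-j/2$, that of $b_jb_{j'}$ with
$j<j'$ is $-j'$, and that of $b_jc_{j'}$ is $-2j'$. Hence
\begin{equation}\label{exponent}
k=\frac{n^2-w^2}2-\|\lambda\|-\sum_j\frac{jb_j^2}2
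-\sum_jb_j\Bigl(\sum_{j'>j}j'b_{j'}+2|\lambda|+w\Bigr).
\end{equation}

Define operators on power series in $u$ by
\[
(O_jg)(u)=\sum_{s\ge1}\hat y_{j,s}\,g(t^{-s}u).
\]
A composition $(s_1,\dots,s_l)$ of $b$ contributes to $O_j^l(u^m)$ the term
\[
y_{j,s_1}\cdots y_{j,s_l}\,t^{-jb^2/2-bm}\,u^{m+jb}.
\]
So \eqref{term} and \eqref{exponent} say that
$t^{-n^2/2}\Phi_Y\brk{\A;\St_V}$ is the coefficient of $u^n$ in
\begin{equation}\label{operator}
(1+O_2)^{-1}(1+O_3)^{-1}\cdots(1+O_n)^{-1}(QF).
\end{equation}
By Proposition~\ref{globalcount}, $QF=P_+$. For a partition with $s_j$ rows
of length $j$ we have
$\|\lambda\|/2=\sum_j js_j^2/2+\sum_{j>j'}s_j\,j's_{j'}$, and therefore
\[
P_+\equiv(1+O_n)\cdots(1+O_2)(1+O_1)\,1\pmod{u^{n+1}}.
\]
Thus \eqref{operator} is congruent to $(1+O_1)1$, in which $u^n$ has
coefficient $y_{1,n}t^{-n^2/2}$.

\emph{Suppose that $Y$ is split.} The required number is a signed count of
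$Y$-fixed $\wt G$-orbits of chains with a character of their stabilizer in
$\wt G$. It depends only on the action of $\wt G\rtimes E_0$. We may
therefore compute it with $E_0$ in place of $E$; Proposition~\ref{reduce}
and Lemma~\ref{insert} hold there with the same proofs. By \eqref{cone} and
Lemma~\ref{burnside}(b), we now have
\[
\St_V=-\st(V_1)=\sum_{L<V_1}\st(L).
\]
In each application of Proposition~\ref{reduce} we get $B=D=0$. Let $c_i$
be the dimension of $C$ in the $i$th step, and define $\lambda$ and $w$ as
before. The dimensions $a_i$ of the successive modules $L$ are the column
heights of $\lambda$, and $w_i=w+\sum_{j>i}a_j$. So the total exponent is
$\sum a_iw_i=(n^2-w^2-\|\lambda\|)/2$, and
\[
\Phi_Y\brk{\A;\St_V}=\sum t^{(n^2-w^2-\|\lambda\|)/2}\,
(-1)^{l(\lambda)}y_\lambda F_w.
\]
The sum runs over all $(\lambda,w)$ with $|\lambda|+w=n$, except the one
with $c_1=n$, which would come from $L=V_1$ and would contribute
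$-y_{1,n}$. With this term included, the sum is $t^{n^2/2}$ times the
coefficient of $u^n$ in $P_-F$. That coefficient is zero by
Proposition~\ref{globalcount}.
\end{proof}

\begin{theorem}\label{equiv}
Under Hypothesis~\ref{hyp} there is an $\A$-equivariant bijection
$\Omega\colon\cC_+\to\cC_-$ such that
$(\A_\sigma,\psi)\approx(\A_\rho,\psi')$ whenever $(\sigma,\psi)$ and
$(\rho,\psi')$ lie in corresponding orbits.
\end{theorem}

\begin{proof}
The class of the Steinberg character of $G$ is good, and $\Phi_Y$ takes the
value $y_{1,n}$ on it. By Propositions~\ref{shadow}, \ref{good} and
\ref{count}, this class equals $\brk{\A;\St_V}$. So every class occurs for
as many $\A$-orbits on $\cC_+$ as on $\cC_-$. Match these orbits class by
class, and choose representatives of matched orbits which are related by
$\approx$. Their $G$-orbits have the same stabilizer
$G\A_{\sigma,\psi}=G\A_{\rho,\psi'}$. So the matching extends to an
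$\A$-equivariant bijection.
\end{proof}

\section{Inductive Dade condition}\label{ind}

\subsection{Setup}

Since $\SU_2(q)\cong\SL_2(q)$, we assume $\varepsilon=1$ if $n=2$. Put
$A=\wt G\rtimes E_0$ if $n=2$ and $A=\A$ if $n\ge3$. Then $A$ induces all
automorphisms of $G$. Let $Z=\iota(\mu)$ be the group of scalars, and let
$U$ be the Sylow $p$-subgroup of upper unitriangular matrices in $G$.

An element of $C_A(U)$ normalizes $U$, so it is the product of an element of
$U$, a diagonal matrix $g$ and some $e\in E$. The $(1,2)$-entries of the
elements of $U$ fill $K$ if $n\ge3$, and $\F_q$ if $n=2$. Looking at these
entries gives $e=1$. The entries just above the diagonal then show that $g$
is scalar. Hence
\begin{equation}\label{cent}
C_A(U)=Z\times Z(U),\qquad C_A(G)=Z.
\end{equation}

\subsection{Blocks}

Besides the block of the Steinberg character, $G$ has exactly one $p$-block
over each character of $Z(G)$, and these blocks have defect group $U$; see
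\cite[Theorem 6.18]{CE}.

\begin{lemma}\label{blocks}
Let $G\le J\le A$ and let $B$ be a $J$-stable block of $G$ of positive
defect. Two blocks of $J$ which cover $B$ and lie over a common character of
$Z\cap J$ are equal.
\end{lemma}

\begin{proof}
By the Harris--Kn\"orr theorem \cite[Theorem 9.28]{Na}, both blocks are
induced from blocks of $N_J(U)$. These lie over the same $J$-orbit of
characters of the normal $p'$-subgroup $Z\cap J$, and $N_J(U)$ is transitive
on this orbit because $J=GN_J(U)$. The block idempotents of $N_J(U)$ are
supported on the $p$-regular elements of $C_J(U)$, which lie in $Z\cap J$ by
\eqref{cent}. So only one block of $N_J(U)$ lies over each orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By induction on $n$ we may assume Hypothesis~\ref{hyp}. Take $\Omega$ from
Theorem~\ref{equiv}, and let $(\sigma,\psi)$ and $(\rho,\psi')$ lie in
corresponding orbits. Assertion (b) is part of the relation $\approx$. The
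characters $\psi$ and $\psi'$ lie over the same character of $Z(G)$ and
have positive defect. So their blocks induce to the same block $B$ of $G$,
which is (a).

By \cite[Theorem 5.3]{Sp17}, it is enough to prove (c) for the group $A$
chosen above. We check conditions (i)--(iv) of Subsection~\ref{charnot}.
Conditions (i) and (iii) follow from $\approx$ and \eqref{cent}, after
restricting the projective representations to $A$ if $n=2$.

The last term of $\sigma$ is normal in $G_\sigma$, so it lies in every
defect group $D$ of $\bl(\psi)$. Hence $C_A(D)$ stabilizes $\sigma$. Since
$A_\sigma\cap GA_{\sigma,\psi}=A_{\sigma,\psi}$, and the same holds for
$\rho$, we obtain (ii).

For (iv), let $\cP$ and $\cP'$ be as in (iii). They give the same scalars on
$Z\cap J$, so $\cP\otimes\cQ$ and $\cP'\otimes\cQ$ lie over the same
characters of $Z\cap J$. The two induced blocks of $J$ lie over these
characters too. Each of them covers a block of $G$ of positive defect. This
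is clear for the trivial chain, and for any other chain a defect group of
the induced block contains the last term of the chain. Since
$Z(G)\le Z\cap J$, the covered block is $B$. By Lemma~\ref{blocks} the two
induced blocks coincide.

Restricting $\Omega$ to the pairs with a given block and defect now gives
the Character Triple Conjecture for $G$. \hfill$\square$

\subsection{Proof of Corollary~\ref{cormain}}

By the assumption on the multiplier, $G$ is the universal covering group of
$S$. According to \cite[Definition 6.7]{Sp17}, it remains to pass to the
quotients $G/Z_1$ with $Z_1\le Z(G)$. The group $Z_1$ is a normal
$p'$-subgroup of $A$. Factoring it out is therefore compatible with
$p$-chains and their stabilizers, with centralizers of $p$-subgroups, and
with defects and block induction. As $G$ is perfect,
$C_{A/Z_1}(G/Z_1)=Z/Z_1$. The bijection $\Omega$ preserves the character of
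$Z(G)$, so it restricts to the pairs with $Z_1$ in their kernel. For these
pairs the projective representations factor through $A/Z_1$, and conditions
(i)--(iv) continue to hold. Since $A/Z_1$ induces all automorphisms of
$G/Z_1$, a last application of \cite[Theorem 5.3]{Sp17} finishes the proof.
\hfill$\square$

\begin{remark}\label{last}
The following cases lie outside Corollary~\ref{cormain}.
\begin{enumerate}
\item[(a)] The prime $p$ divides the order of the Schur multiplier exactly
for $\PSL_2(4)$, $\PSL_2(9)$, $\PSL_3(2)$, $\PSL_3(4)$, $\PSL_4(2)$,
$\PSU_4(2)$, $\PSU_4(3)$ and $\PSU_6(2)$. For these groups the proof above
covers the covering groups whose centre has order prime to $p$. It says
nothing about the others.
\item[(b)] We make no claim about other Lie types. For symplectic and
orthogonal groups, Proposition~\ref{globalcount} would have to be replaced
by a count involving Lusztig's symbols. Lemma~\ref{torus} would also have to
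allow for disconnected isometry groups.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bird} K.~A. Bird, \emph{Dade's conjecture in the finite special
unitary groups}, Ph.D. thesis, Northern Illinois University, 2012.

\bibitem{BH} O.~Brunat and F.~Himstedt, \emph{On equivariant bijections
relative to the defining characteristic}, J. Algebra \textbf{334} (2011).

\bibitem{CE} M.~Cabanes and M.~Enguehard, \emph{Representation theory of
finite reductive groups}, Cambridge University Press, 2004.

\bibitem{CS13} M.~Cabanes and B.~Sp\"ath, \emph{Equivariance and
extendibility in finite reductive groups with connected center}, Math. Z.
\textbf{275} (2013).

\bibitem{CS17} M.~Cabanes and B.~Sp\"ath, \emph{Equivariant character
correspondences and inductive McKay condition for type A}, J. Reine Angew.
Math. \textbf{728} (2017).

\bibitem{Cr} H.~H. Crapo, \emph{The M\"obius function of a lattice},
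J. Combin. Theory \textbf{1} (1966).

\bibitem{Dade1} E.~C. Dade, \emph{Counting characters in blocks, I},
Invent. Math. \textbf{109} (1992).

\bibitem{Dade2} E.~C. Dade, \emph{Counting characters in blocks, II},
J. Reine Angew. Math. \textbf{448} (1994).

\bibitem{Ge} P.~G\'erardin, \emph{Weil representations associated to finite
fields}, J. Algebra \textbf{46} (1977).

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The
classification of the finite simple groups, Number 3}, Amer. Math. Soc.,
1998.

\bibitem{Gr} J.~A. Green, \emph{The characters of the finite general linear
groups}, Trans. Amer. Math. Soc. \textbf{80} (1955).

\bibitem{HH} F.~Himstedt and S.-C. Huang, \emph{Dade's invariant conjecture
for the Ree groups ${}^2F_4(q^2)$ in defining characteristic},
arXiv:1003.1337.

\bibitem{Ku} C.~Ku, \emph{Dade's ordinary conjecture for the finite unitary
groups in the defining characteristic}, Ph.D. thes, California Institute of
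Technology, 1999.

\bibitem{LS} G.~Lusztig and B.~Srinivasan, \emph{The characters of the
finite unitary groups}, J. Algebra \textbf{49} (1977).

\bibitem{Ma} J.~Maslowski, \emph{Equivariant character bijections in groups
of Lie type}, Ph.D. thesis, TU Kaiserslautern, 2010.

\bibitem{Na} G.~Navarro, \emph{Characters and blocks of finite groups},
Cambridge University Press, 1998.

\bibitem{NS} G.~Navarro and B.~Sp\"ath, \emph{On Brauer's height zero
conjecture}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem{OU} J.~B. Olsson and K.~Uno, \emph{Dade's conjecture for general
linear groups in the defining characteristic}, Proc. London Math. Soc. (3)
\textbf{72} (1996).

\bibitem{Ro1} D.~Rossi, \emph{Character Triple Conjecture for $p$-solvable
groups}, J. Algebra \textbf{595} (2022).

\bibitem{Ro2} D.~Rossi, \emph{Counting conjectures and $e$-local structures
in finite reductive groups}, arXiv:2204.00428.

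\bibitem{Sp12} B.~Sp\"ath, \emph{Inductive McKay condition in defining
characteristic}, Bull. London Math. Soc. \textbf{44} (2012).

\bibitem{Sp17} B.~Sp\"ath, \emph{A reduction theorem for Dade's projective
conjecture}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{Su} H.~Sukizaki, \emph{Dade's conjecture for special linear groups
in the defining characteristic}, J. Algebra \textbf{220} (1999).

\bibitem{Th} J.~Th\'evenaz, \emph{Permutation representations arising from
simplicial complexes}, J. Combin. Theory Ser. A \textbf{46} (1987).

\bibitem{Uno} K.~Uno, \emph{Conjectures on character degrees for the simple
Thompson group}, Osaka J. Math. \textbf{41} (2004).

\end{thebibliography}

\end{document}
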